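# OPTIMAL SHAPES FOR THE MAGNETIC NEUMANN LAPLACIAN IN THE HYPERBOLIC PLANE

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the lowest Neumann eigenvalue of the Laplacian with constant magnetic field $B$ on simply connected domains in the hyperbolic plane. For $B=3/4$ we prove that it never exceeds $1/4$, the energy of a horodisk. Every disk whose area is a multiple of $8\pi$ attains this bound, and so do families of convex domains which are not round. For every positive $B<3/4$ we prove that the horodisk bound is false, and that the disk fails to be the maximizer for all sufficiently large areas.

## I. Introduction

The onset of superconductivity in a sample $\Omega$ is governed by the lowest eigenvalue of the magnetic Neumann Laplacian,
$$
\lambda(\Omega,B):=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|du-iAu|^2\,d\mu}{\int_\Omega|u|^2\,d\mu},\qquad dA=B\,d\mu .
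$$
Here $d\mu$ is the area form and $B>0$ is a constant. We ask which shapes make this number largest. A domain will be called *admissible* if it is bounded and simply connected, with $C^\infty$ boundary.

Several related questions are known to be answered by the disk:

1. (Szegő, Weinberger [Wei]). Without a magnetic field, the disk maximizes the first positive Neumann eigenvalue among admissible planar domains of given area. The same is true in the hyperbolic plane [Ban].

2. (Erdős [Erd]). With a constant field and Dirichlet conditions, the disk minimizes the lowest eigenvalue among planar domains of given area.

3. (Colbois, Provenzano and Savo [CoPrSa]). With an Aharonov–Bohm potential and Neumann conditions, the disk centered at the pole maximizes the lowest eigenvalue for given area. This too holds in both the Euclidean and the hyperbolic plane.

For a constant field with Neumann conditions, two problems have been posed in the Euclidean plane. The first is the conjecture of Fournais and Helffer [FoHe2] that every admissible domain satisfies
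$$
\lambda(\Omega,B)\le\lambda(D_{|\Omega|},B),\tag{1.1}
$$
where $D_S$ is the disk of area $S$. After partial results in [KaLo], this was proved in [CLPS2] for fields so weak that the ground state of the disk is radial. That proof uses real trial functions and does not reach ground states with vortices.

The second problem is the *de Gennes bound*: is $\lambda(\Omega,B)$ always below the ground state energy $\Theta_0B$ of a half-plane? This is known for some classes of domains [CLPS1], for convex sectors [KaSu], and for the disk [LeSu]. The general case is listed as open in [LeSu].

We consider both problems in the hyperbolic plane of curvature $-1$, where we know of no earlier treatment. The half-plane is replaced by the limit of large disks, which is a horodisk. Writing $\Theta(B)$ for its ground state energy, the de Gennes bound becomes
$$
\lambda(\Omega,B)\le\Theta(B).\tag{1.2}
$$
In view of items 1 and 3 one might expect negative curvature to make no difference. We find instead a transition at $B=3/4$.

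In Section II we prove a sharp bound for all admissible domains at this field. It gives (1.2), and it gives (1.1) for an infinite sequence of areas, along which the ground states have arbitrarily many vortices. In Section III we compare large disks with the horodisk. In Section IV we show that both (1.1) and (1.2) are false for every $B<3/4$. The Euclidean problems correspond to the limit $B\to\infty$ and are not decided here.

## II. An isoperimetric theorem at the critical field

We use the upper half-plane, with $z=x+iy$, $d\mu=y^{-2}dx\,dy$ and $A=B\,dx/y$. Norms and inner products are those of $L^2(\Omega,d\mu)$, and the quadratic form is
$$
q_B(u)=\int_\Omega\big(|D_xu|^2+|D_yu|^2\big)\,dx\,dy,\qquad D_x=\partial_x-\frac{iB}{y},\quad D_y=\partial_y .
$$

**Theorem 1:** *a) If $B\ge 3/4$, then $\lambda(\Omega,B)\le B-\frac12$ for every admissible $\Omega$. In particular,*
$$
\lambda(\Omega,3/4)\le 1/4.\tag{2.1}
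$$

*b) If equality holds in (2.1), then $|\Omega|=8\pi N$ for an integer $N\ge1$. Moreover, there are points $z_1,\dots,z_N\in\Omega$, not necessarily distinct, such that*
$$
\int_\Omega F\,d\mu=8\pi\sum_{j=1}^NF(z_j)\tag{2.2}
$$
*for every $F$ holomorphic near $\overline\Omega$.*

*c) For every $N\ge1$, equality holds in (2.1) for the disk of area $8\pi N$. When $N=1$, disks are the only maximizers of that area. When $N\ge2$, there is a continuous family of geodesically convex maximizers of area $8\pi N$ which are not disks.*

*Remark.* We shall see in Proposition 3 that $\Theta(3/4)=1/4$, so (2.1) is the de Gennes bound. Domains satisfying (2.2) are the hyperbolic analogues of the quadrature domains of Aharonov and Shapiro [AhSh].

*Proof.* a) For any real $B$, introduce the ladder operators of Maass [Maa],
$$
L_B:=iy(D_x+iD_y)=2iy\,\bar\partial+B,\qquad K_B:=iy(D_x-iD_y)=2iy\,\partial+B,
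$$
where $\partial=\partial/\partial z$. The magnetic Laplacian factors as
$$
-y^2(D_x^2+D_y^2)=K_{B-1}L_B+B.\tag{2.3}
$$
The current of $u$ is the one-form $J_B(u):=\operatorname{Im}(\bar u\,du)-B|u|^2dx/y$. It satisfies
$$
dJ_B(u)=\Big(2\operatorname{Im}(\overline{D_xu}\,D_yu)-By^{-2}|u|^2\Big)\,dx\wedge dy .
$$
For functions smooth on $\overline\Omega$, Stokes' theorem therefore gives
$$
q_B(u)=\|L_Bu\|^2+B\|u\|^2+\oint J_B(u)=\|K_Bu\|^2-B\|u\|^2-\oint J_B(u).\tag{2.4}
$$
All contour integrals are over the positively oriented boundary. Applied to $u\bar v\,dz/y$, Stokes' theorem also gives
$$
\langle L_Bu,v\rangle-\langle u,K_{B-1}v\rangle=\oint u\bar v\,\frac{dz}{y}.\tag{2.5}
$$

Our trial function is the solution of a boundary value problem. Its existence follows from an index argument of the kind used for Riemann–Hilbert problems [Vek], and this is the only place in part a) where the topology matters.

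**Lemma 2:** *If $\Omega$ is admissible, there are $u,v\in C^\infty(\overline\Omega)$, with $u\not\equiv0$, such that*
$$
L_Bu=\tfrac12v,\quad K_{B-1}v=-u\quad\text{in }\Omega,\qquad u=v\quad\text{on }\partial\Omega.\tag{2.6}
$$

*Proof of Lemma 2.* Consider the operator
$$
T:H^1(\Omega)^2\to L^2(\Omega)^2\times H^{1/2}(\partial\Omega),\qquad T(u,v)=\big(\bar\partial u,\ \partial v,\ (u-v)|_{\partial\Omega}\big).
$$
It is onto. Indeed, the first two components can be prescribed by means of Cauchy transforms. The remaining boundary datum has a harmonic extension in $H^1$. Since $\Omega$ is simply connected, this extension is the difference of a holomorphic and an antiholomorphic function in $H^1$.

If $T(u,v)=0$, then $u-v$ is harmonic with zero trace. Hence $u=v$ is both holomorphic and antiholomorphic, and so is constant. Thus $T$ is a Fredholm operator of index one.

After division of the differential equations by $2iy$, problem (2.6) differs from $T(u,v)=0$ by terms of order zero. These are compact, so (2.6) has a nonzero solution. We have $u\not\equiv0$ because $v=2L_Bu$.

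Finally, suppose that $u,v\in H^k$ with $k\ge1$. By (2.6), $\bar\partial u$ and $\partial v$ belong to $H^k$. The function $w=u-v$ then has zero trace and $\Delta w\in H^{k-1}$, so $w\in H^{k+1}$. It follows that $\partial u=\partial w+\partial v\in H^k$, and hence $u,v\in H^{k+1}$. Smoothness follows by induction. ∎

Returning to Theorem 1, let $u,v$ be as in the lemma. The real part of (2.5) reads
$$
\oint|u|^2\frac{dx}{y}=\tfrac12\|v\|^2+\|u\|^2 .
$$
Equating the two expressions (2.4) for $q_{B-1}(v)$, we find
$$
\oint J_{B-1}(v)=\tfrac12\|u\|^2-\tfrac12\|L_{B-1}v\|^2-(B-1)\|v\|^2 .
$$
The boundary condition implies that $J_B(u)=J_{B-1}(v)-|u|^2dx/y$ along $\partial\Omega$. Substitution into the first expression (2.4) for $q_B(u)$ yields
$$
q_B(u)=\big(B-\tfrac12\big)\|u\|^2-\big(B-\tfrac34\big)\|v\|^2-\tfrac12\|L_{B-1}v\|^2.\tag{2.7}
$$
Part a) now follows from the Rayleigh principle.

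b) For the rest of the proof, $B=3/4$. If $\lambda(\Omega,3/4)=1/4$, then (2.7) forces $L_{-1/4}v=0$. Together with the second equation in (2.6), this means that
$$
v=y^{-1/4}h,\qquad u=y^{-1/4}\big(\tfrac12h-2iy\,h'\big),\tag{2.8}
$$
where $h\not\equiv0$ is holomorphic and smooth up to the boundary. The condition $u=v$ becomes
$$
h'=\frac{i}{4y}\,h\qquad\text{on }\partial\Omega.\tag{2.9}
$$
This is a linear differential equation along the connected curve $\partial\Omega$, so $h$ has no zeros there. Let $z_1,\dots,z_N$ be its zeros in $\Omega$, repeated according to multiplicity. By Stokes' theorem and the residue theorem,
$$
\int_\Omega F\,d\mu=\oint F\,\frac{dz}{y}=-4i\oint F\,\frac{h'}{h}\,dz=8\pi\sum_{j=1}^N F(z_j).
$$
Taking $F=1$ gives the area.

c) We begin with the disk. In geodesic polar coordinates put $a=\cosh r-1$ and $\Gamma=a(a+2)$, so that $d\mu=da\,d\theta$, and use the gauge $A=Ba\,d\theta$. On functions $f(a)e^{im\theta}$, $m\in\mathbb Z$, the problem on $D_S$ reduces to the form
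$$
E_m(f)=\int_0^{S/2\pi}\Big(\Gamma f'^2+\frac{(m-Ba)^2}{\Gamma}f^2\Big)\,da\tag{2.10}
$$
in $L^2(da)$. For $m\ge0$ define
$$
P_m(a):=m-\frac{3a}4+\frac{\Gamma}{a+4m+4}=\frac{(a-4m)(a-4m-4)}{4(a+4m+4)} .
$$
From the first expression one checks that $\Gamma P_m'+P_m^2=(m-\frac34a)^2-\frac14\Gamma$. Let $S=8\pi N$, and let $f$ be the real profile of a smooth function, so that $mf(0)=0$. Integration by parts gives
$$
E_m(f)-\frac14\int_0^{4N}f^2da=\int_0^{4N}\Gamma\Big(f'-\frac{P_m}{\Gamma}f\Big)^2da+\frac{(N-m)(N-m-1)}{N+m+1}\,f(4N)^2 .
$$
The right side is nonnegative because $m$ is an integer. It vanishes for a nonzero $f$ exactly when $m\in\{N-1,N\}$ and $f$ is a multiple of
$$
(a+4m+4)\,a^{m/2}(a+2)^{-m/2-3/4}.
$$
For $m<0$ we have $E_m(f)>E_{|m|}(f)$. Hence the lowest eigenvalue of $D_{8\pi N}$ is $1/4$, with multiplicity exactly two.

Next we show that $1/4$ is an eigenvalue of multiplicity at least two on *every* admissible domain satisfying (2.2). We use a standard consequence of the Plemelj formulae. If $g$ is smooth on $\partial\Omega$ and $\oint Fg\,dz=0$ for all $F$ holomorphic near $\overline\Omega$, then $g$ extends to a holomorphic function in $C^\infty(\overline\Omega)$.

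By (2.2), this applies to $g=\frac{i}{4y}-\sum_j(z-z_j)^{-1}$. The function $h=\prod_j(z-z_j)\exp\int g$ then satisfies (2.9). Define $u$ and $v$ by (2.8). Direct differentiation shows that they solve (2.6), so by (2.3) $u$ solves the eigenvalue equation with eigenvalue $1/4$.

To check the Neumann condition, we use (2.9) and its derivative along $\partial\Omega$ to get
$$
K_{3/4}u=y^{-1/4}\big(\tfrac34h+4y^2h''\big),\qquad 4y^2h''\,dz=-\tfrac34h\,dz+\tfrac12h\,d\bar z .
$$
Therefore $K_{3/4}u\,dz=\frac12v\,d\bar z=L_{3/4}u\,d\bar z$ along $\partial\Omega$. This says that $D_xu\,dy-D_yu\,dx=0$, as required.

Equation (2.9) also gives $d\log|h|=-dy/(4y)$ along $\partial\Omega$, so $|u|^2$ is a positive multiple of $1/y$ there. The isometry $z\mapsto-1/z$ preserves the class of domains satisfying (2.2), and it preserves the operator up to gauge. Applying our construction to the image of $\Omega$ and pulling back, we obtain an eigenfunction whose squared modulus on $\partial\Omega$ is a positive multiple of $|z|^2/y$. The two eigenfunctions are independent, since $|z|$ is not constant on $\partial\Omega$.

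For the remaining claims we pass to the Poincaré disk $|\zeta|<1$, in which
$$
\int_\Omega F\,d\mu=\frac2i\oint F\,\frac{\bar\zeta\,d\zeta}{1-|\zeta|^2}.\tag{2.11}
$$
Suppose that $\Omega$ is a maximizer with $N=1$, and place the node at $\zeta=0$. Applying (2.2) to $\zeta F$, we see that the real function $|\zeta|^2/(1-|\zeta|^2)$ on $\partial\Omega$ extends holomorphically to $\Omega$. It is therefore constant, and $\Omega$ is a disk.

Now let $N\ge2$. For $0<\varrho<1$ and small real $t$, let $\Omega_t$ be the image of the unit disk under the univalent map
$$
\varphi(w)=\frac{\varrho\,w}{1-tw^N}.
$$
At $t=0$ its area is $4\pi\varrho^2/(1-\varrho^2)$. By the implicit function theorem we can choose a smooth function $\varrho(t)$ for which $|\Omega_t|=8\pi N$. On $|w|=1$,
$$
\frac{\bar\varphi}{1-|\varphi|^2}=\frac{\varrho\,w^{N-1}(1-tw^N)}{(1-tw^N)(w^N-t)-\varrho^2w^N}.
$$
For small $t\ne0$ the right side has exactly $N$ poles in the unit disk. They are simple, and they are the $N$-th roots of a single nonzero number. Thus (2.11) takes the form $\int F\,d\mu=\sum c_jF(\zeta_j)$. Rotation by $2\pi/N$ preserves $\Omega_t$ and permutes the $\zeta_j$ cyclically, so every $c_j$ equals $|\Omega_t|/N=8\pi$.

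Consequently $\Omega_t$ satisfies (2.2), and it has $1/4$ as an eigenvalue of multiplicity at least two. As $t\to0$ the domains converge smoothly to $D_{8\pi N}$. By the min–max principle their third eigenvalues converge to that of the disk, which exceeds $1/4$. Hence $\lambda(\Omega_t,3/4)=1/4$ for small $t$.

These domains are convex, since their boundaries are $C^2$-close to a circle. They are not disks when $t\neq0$, because a disk with this symmetry would be centered at $0$, whereas $|\varphi|$ is not constant on $|w|=1$. ∎

Two coincidences make $B=3/4$ special. The energy $B-\frac12$ is the one for which the boundary terms close up in (2.7). The energy $3B-2$ is the formal second Landau level [Com], at which solutions are generated by holomorphic functions as in (2.8). They agree only when $B=3/4$. The resulting freedom to move the zeros $z_j$ at no cost in energy is reminiscent of vortices at critical coupling [Bog].

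We do not know whether every admissible domain satisfying (2.2) is a maximizer. The proof shows that $1/4$ is always one of its eigenvalues, but identifies it as the lowest only near the disk.

## III. Large disks and the horodisk

In this section $B>0$ is arbitrary. On the horodisk $\{y>1\}$, the substitution $u=e^{i\xi x}f(y)$ leads to the band function
$$
\nu(\xi):=\inf_f\ \frac{\int_1^\infty\big(f'^2+(\xi-B/y)^2f^2\big)\,dy}{\int_1^\infty f^2y^{-2}\,dy},\qquad\Theta(B)=\inf_\xi\nu(\xi).
$$
Clearly $\nu(\xi)\ge B^2$ for $\xi\le0$. For $\xi>0$, $\nu(\xi)$ is a simple eigenvalue and depends analytically on $\xi$. Its positive normalized eigenfunction $\phi$ satisfies
$$
\phi''=V\phi,\quad\phi'(1)=0,\qquad V=\xi^2-\frac{2B\xi}{y}+\frac{\kappa}{y^2},\quad\kappa:=B^2-\nu(\xi).
$$
Hence $\phi$ and its derivatives decay exponentially, locally uniformly in $\xi$. The effect of a finite radius will be measured by
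$$
C(\xi):=\int_1^\infty\big(y^2\phi'^2-(\xi y-B)^2\phi^2\big)\,dy .
$$

The next proof adapts two Euclidean devices, the derivative formula of Dauge and Helffer [DaHe] and the moment identities of Bernoff and Sternberg [BeSt].

**Proposition 3:** *We have $\Theta(B)<\min(B,B^2)$. The function $\nu$ has exactly one critical point $\xi_*$ in $(0,\infty)$. It is the global minimum, it lies in $(0,B)$, and*
$$
\Theta(B)=(B-\xi_*)^2,\qquad \tfrac12\nu''(\xi_*)=\gamma\,(B-\xi_*),\qquad C(\xi_*)=\frac{\gamma B}{6},
$$
*where $\gamma=\phi(1)^2/\xi_*>0$. Moreover, $B-3\xi_*$ has the same sign as $\frac34-B$. In particular, $\Theta(3/4)=1/4$.*

*Proof.* Put $g=\phi^2$ and $I_j=\int_1^\infty y^jg\,dy$. Then $g'''=4Vg'+2V'g$, with $g'(1)=0$ and $g''(1)=2V(1)g(1)$. Multiplying by $y^j$ and integrating, we obtain
$$
\begin{aligned}
&\big(j(j-1)-2V(1)\big)g(1)+j(j-1)(j-2)I_{j-3}\\
&\qquad=4j\xi^2I_{j-1}-4(2j-1)B\xi I_{j-2}+4(j-1)\kappa I_{j-3}.
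\end{aligned}\tag{3.1}
$$
The Feynman–Hellmann formula and the case $j=1$ give
$$
\nu'(\xi)=2(\xi I_0-BI_{-1})=\frac{g(1)}{\xi}\Big(\nu(\xi)-(B-\xi)^2\Big).\tag{3.2}
$$

The trial function $e^{-\xi y}$ shows that $\nu(\xi)\le B^2-(2B+o(1))\,\xi\log(1/\xi)$ as $\xi\downarrow0$. Thus $\Theta<B^2$, and $\nu'<0$ for small $\xi$. For $\xi\ge B$ we have $\nu>(\xi-B)^2$, so $\nu'>0$. At any critical point, (3.2) gives
$$
\nu=(B-\xi)^2,\qquad \nu''=2g(1)(B-\xi)/\xi>0 .
$$
There is therefore exactly one critical point, and it is the minimum. For $0<\xi<B$ the function $y^Be^{-\xi y}$ solves the differential equation at energy $B$ and has positive derivative at $y=1$. Using it as a trial function gives $\Theta<B$.

At $\xi=\xi_*$ we have $V(1)=0$ and $BI_{-1}=\xi I_0$. Since $\phi'^2=\frac12g''-Vg$,
$$
C=g(1)+I_0-2\xi^2I_2+4B\xi I_1-(\kappa+B^2)I_0 .
$$
By (3.1) with $j=3$, this equals $\frac23B\xi I_1+(\frac13\kappa-B^2)I_0$. By (3.1) with $j=2$, the last expression equals $Bg(1)/(6\xi)$.

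It remains to find the sign of $\nu'(B/3)$, which is the sign of $B-3\xi_*$. Let
$$
f_0=(1+y)\,y^{-1/4}e^{-y/4},\qquad p=\frac{f_0'}{f_0}=-\frac{(y-1)^2}{4y(y+1)} .
$$
Then $p(1)=0$ and $p'+p^2=\frac1{16}(1-6/y+5/y^2)$. For $\xi=B/3$ it follows that
$$
\begin{aligned}
&\int_1^\infty\Big(f'^2+\Big(\xi-\frac By\Big)^2f^2-\frac{(B-\xi)^2}{y^2}f^2\Big)dy\\
&\qquad=(1-16\xi^2)\int_1^\infty f'^2dy+16\xi^2\int_1^\infty(f'-pf)^2dy .
\end{aligned}
$$
If $B<3/4$, the right side is positive for $f=\phi$. If $B>3/4$, it is negative for $f=f_0$. If $B=3/4$, its minimum is zero. The claim follows from (3.2). ∎

We can now give the hyperbolic counterpart of the expansion for large Euclidean disks [BaPhTa], [FoHe1].

**Proposition 4:** *Let $Z=1+S/(2\pi)$, and let $\vartheta(S)$ be the distance from $Z\xi_*-B$ to the nearest integer. As $S\to\infty$,*
$$
\lambda(D_S,B)=\Theta(B)+\frac{\gamma}{Z^2}\Big((B-\xi_*)\,\vartheta(S)^2-\frac B6+o(1)\Big).\tag{3.3}
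$$

*Proof.* In (2.10) put $s=(a+1)/Z$, $\varepsilon=Z^{-2}$ and $\xi=(m+B)/Z$. The lowest eigenvalue in the $m$-th sector is then the lowest eigenvalue $\nu_\varepsilon(\xi)$ of
$$
\mathcal E_\varepsilon(f)=\int_{\sqrt\varepsilon}^1\Big((s^2-\varepsilon)f'^2+\frac{(\xi-Bs)^2}{s^2-\varepsilon}f^2\Big)\,ds
$$
in $L^2(ds)$. For $\varepsilon=0$ this is the horodisk problem in the variable $s=1/y$. In this proof we regard $\phi$ as a function of $s$, which vanishes to infinite order at $s=0$. Note that the potential in $\mathcal E_\varepsilon$ is at least $(\xi/s-B)^2$.

We first confine $\xi$ to a compact subset of $(0,\infty)$. If $\xi\ge2B$, then $\nu_\varepsilon(\xi)\ge B^2>\Theta$. To treat small and negative $\xi$, let $R$ be the radius of the disk, so that $Z=\cosh R$, and fix $\ell>0$. For $R>\ell$ choose radial functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_1|^2+|\nabla\chi_2|^2\le\pi^2/(4\ell^2)$, such that $\chi_1=0$ at $r=R$ and $\chi_2=0$ for $r\le R-\ell$.

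By (2.4), $q_B(\chi_1u)\ge B\|\chi_1u\|^2$. On the support of $\chi_2$ we have $s\ge e^{-\ell}$. If $0<\eta<Be^{-\ell}$ and $\xi\le\eta$, the localization formula gives
$$
\nu_\varepsilon(\xi)\ge\min\big\{B,\ (B-\eta e^\ell)^2\big\}-\frac{\pi^2}{4\ell^2}.
$$
By Proposition 3 this exceeds $\Theta$ if we take $\ell$ large and then $\eta<\xi_*$ small.

Next we claim that, uniformly for $\xi\in[\eta,2B]$,
$$
\nu_\varepsilon(\xi)=\nu(\xi)-\varepsilon\,C(\xi)+o(\varepsilon).\tag{3.4}
$$
It suffices to consider sequences along which $\varepsilon\to0$ and $\xi$ converges. Let $f$ be the positive normalized ground state of $\mathcal E_\varepsilon$, extended by zero. Let $\psi=\chi(s/\sqrt\varepsilon)\,\phi$, where $\chi$ is a fixed smooth function equal to $0$ below $2$ and to $1$ above $3$. Using $\psi$ as a trial function gives $\nu_\varepsilon\le\nu+o(1)$.

The functions $f$ are therefore bounded in $H^1(\sigma,1)$ for each $\sigma>0$, and the lower bound on the potential gives $\int_0^\sigma f^2=O(\sigma^2)$. Thus they are precompact in $L^2(0,1)$. By lower semicontinuity every limit point is the positive ground state of the limiting form, so $f-\phi\to0$ in $L^2$.

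For the associated bilinear forms, the two eigenvalue equations give
$$
\mathcal E_\varepsilon(f,\psi)=\nu_\varepsilon\int f\psi,\qquad \mathcal E_0(f,\psi)=\nu\int f\psi+O(\varepsilon^2).
$$
We subtract and integrate by parts, using $\psi'(1)=0$:
$$
(\nu_\varepsilon-\nu)\int f\psi=\varepsilon\int f\Big(\psi''+\frac{(\xi-Bs)^2}{s^2(s^2-\varepsilon)}\psi\Big)ds+O(\varepsilon^2).
$$
The integral on the left tends to $1$. The integral on the right differs by $o(1)$ from
$$
\int_0^1\big(-\phi'^2+(\xi-Bs)^2s^{-4}\phi^2\big)\,ds=-C(\xi).
$$
This proves (3.4).

It follows that the minimizing $\xi\in(\mathbb Z+B)/Z$ tends to $\xi_*$. Near that point $C$ is continuous, and $\nu(\xi)=\Theta+(\frac12\nu''(\xi_*)+o(1))(\xi-\xi_*)^2$. The distance from $\xi_*$ to $(\mathbb Z+B)/Z$ is $\vartheta/Z$. Inserting the values from Proposition 3 gives (3.3). ∎

At $\vartheta=1/2$ the main term in the parentheses of (3.3) takes its largest value, $(B-3\xi_*)/12$. Proposition 3 therefore implies:

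**Corollary 5:** *For every $B>0$, $\lambda(D_S,B)\to\Theta(B)$ as $S\to\infty$. If $B>3/4$, then $\lambda(D_S,B)<\Theta(B)$ for all large $S$. If $B<3/4$, there are a compact interval $I$ of positive length and a number $\delta>0$ such that $\lambda(D_S,B)\ge\Theta(B)+2\delta$ for all $S\in I$.*

The two terms in (3.3) have different origins. The positive one is the cost of quantizing the angular momentum, and it is of the order of the inverse square of the perimeter. The negative one comes from the excess of the boundary curvature over that of a horocycle. In the Euclidean plane the curvature term has the order of the inverse perimeter and dominates. Here the excess is $\coth R-1\sim\frac12Z^{-2}$, so the two effects compete.

## IV. Failure of the round shape in weak fields

Once a single disk lies above the horodisk, we can repeat it as often as we like.

**Theorem 6:** *Let $0<B<3/4$. There are $\delta>0$ and $S_0$ such that for every $S\ge S_0$ some admissible domain $\Omega$ of area $S$ satisfies*
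$$
\lambda(\Omega,B)\ \ge\ \Theta(B)+\delta\ >\ \lambda(D_S,B).
$$
*Thus both (1.1) and (1.2) are false.*

*Proof.* Take $I$ and $\delta$ from Corollary 5. Since $\Theta<B^2<1$, we may decrease $\delta$ so that $\lambda_0:=\Theta+2\delta\le1$. For all large $S$ we have $\lambda(D_S,B)<\Theta+\delta$, and there is an integer $k$ for which $S/k$ is an interior point of $I$. Fix such $S$ and $k$.

Let $U$ be the union of $k$ disks of common area $S'\in I$, with centers on one geodesic and with consecutive disks at distance $1/2$. Use Fermi coordinates $(t,\rho)$ along that geodesic. The metric is $\cosh^2\!\rho\,dt^2+d\rho^2$, and $U=\{|\rho|<b_0(t)\}$.

For small $\tau>0$, replace $b_0$ by $\max(b_0,\tau/2)$ between the first and last centers. Then round the corners to obtain a profile $b\ge b_0$. We do this so that $b$ differs from $b_0$ only where $b<\tau$, and so that between consecutive centers $b$ is first nonincreasing and then nondecreasing. The domain $\Omega=\{|\rho|<b(t)\}$ is admissible and has area $kS'+O(\tau)$. The construction can be made continuous in $S'$, so for small $\tau$ we can choose $S'\in I$ with $|\Omega|=S$.

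For $u\in H^1(\Omega)$, write $q_U$ and $q_{\Omega\setminus U}$ for the contributions of the two regions to $q_B(u)$. By the choice of $I$,
$$
\int_U|u|^2d\mu\le\lambda_0^{-1}q_U .
$$

When $\tau$ is small, $\Omega\setminus U$ is fibered by arcs $\rho=\text{const}$, each of length at most $1$ and with an endpoint on $\Sigma:=\partial U\cap\{|\rho|<\tau\}$. On such an arc, parametrized by length from that endpoint, any function $w$ satisfies
$$
\int w^2\le2w(0)^2+\int w'^2 .
$$
We apply this to $w=|u|$, integrate over $\rho$, and use the diamagnetic inequality $|d|u||\le|du-iAu|$. The result is
$$
\int_{\Omega\setminus U}|u|^2d\mu\le2\int_{\Sigma}|u|^2+q_{\Omega\setminus U}.
$$

The set $\Sigma$ has length $O(\tau)$, and the trace map sends $H^1(U)$ to $L^4(\partial U)$. By the Cauchy–Schwarz inequality,
$$
2\int_\Sigma|u|^2\le c_1\sqrt\tau\,\big\||u|\big\|_{H^1(U)}^2\le c_2\sqrt\tau\,q_U,
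$$
with constants independent of $u$, $\tau$ and $S'\in I$. Adding these estimates and recalling that $\lambda_0\le1$, we obtain
$$
\|u\|^2\le\big(\lambda_0^{-1}+c_2\sqrt\tau\big)\,q_B(u).
$$
For small $\tau$ this gives $\lambda(\Omega,B)\ge\Theta+\delta$. ∎

*Remark.* Theorems 1 and 6 show that $3/4$ is the least positive field for which (1.2) holds on all admissible domains. We conjecture that it holds for every larger field as well. In that range we have proved it only for large disks, together with the weaker general bound of Theorem 1a). Inequality (1.1) remains open for $B>3/4$, and for $B=3/4$ when the area is not a multiple of $8\pi$.
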